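\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Arg}{\mathrm{Arg}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\da}{\partial_\alpha}
\newcommand{\db}{\partial_\beta}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Short Proof of the Riemann-Hilbert Representation of Rational Painlev\'e-III Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bothner, Miller, and Sheng used isomonodromy theory to show that the rational solutions of the Painlev\'e-III equation can be recovered from a $2\times 2$ Riemann-Hilbert problem. We give a short direct proof of their theorem. The recurrence that defines the Umemura polynomials is a two-dimensional Toda equation. When it is started from parabolic cylinder functions instead of constants, it generates the entries of the solution of the Riemann-Hilbert problem. The jump conditions then reduce to one classical connection formula, and the Umemura polynomials appear as leading asymptotic coefficients. The construction also identifies the points at which the problem has no solution.
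\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is a theorem of Bothner, Miller, and Sheng \cite{BMS} that expresses the rational solutions of the Painlev\'e-III equation through a Riemann-Hilbert problem. Rational solutions of Painlev\'e equations are normally produced by iteration, which works well for low degree but reveals little about the limit of large degree. In a Riemann-Hilbert problem the degree enters only through a parameter in the jump matrix, and this is what makes the asymptotic analysis of \cite{BM} possible. Our aim is to show that the theorem has a short direct proof.

\subsection{The Painlev\'e-III equation and the Umemura polynomials}
For $n\in\mathbb{Z}$ and $m\in\mathbb{C}$, the Painlev\'e-III equation
\begin{equation}
\frac{\dd^2u}{\dd x^2}=\frac{1}{u}\left(\frac{\dd u}{\dd x}\right)^2-\frac{1}{x}\frac{\dd u}{\dd x}+\frac{4(n+m)u^2+4(n-m)}{x}+4u^3-\frac{4}{u}
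\label{eq:PIII}
\end{equation}
has exactly one rational solution $u_n(x;m)$ that tends to $1$ as $x\to\infty$. These solutions can be reached from $u_0\equiv 1$ by a B\"acklund transformation of Gromak \cite{Gromak}. Umemura \cite{Umemura} wrote them in terms of special polynomials, which were studied further by Kajiwara and Masuda \cite{KM}, Clarkson \cite{Clarkson}, and Clarkson, Law, and Lin \cite{CLL}. Starting from $s_{-1}=s_0=1$, the recurrence
\begin{equation}
2s_{n+1}s_{n-1}=(4x+2m+1)s_n^2-s_ns_n'-x\left(s_ns_n''-(s_n')^2\right)
\label{eq:Umemura}
\end{equation}
produces polynomials $s_n=s_n(x;m)$ of degree $\tfrac12n(n+1)$, and for $n\ge 0$,
\begin{equation}
u_n(x;m)=\frac{s_n(x;m-1)\,s_{n-1}(x;m)}{s_n(x;m)\,s_{n-1}(x;m-1)},\qquad u_{-n}(x;m)=\frac{1}{u_n(x;m)}.
\label{eq:un}
\end{equation}
As in \cite{BMS}, we take \eqref{eq:un} as the definition of $u_n$. It is convenient to put
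\begin{equation}
s_{-1-n}:=s_n,\qquad n\ge 0.
\label{eq:s-reflect}
\end{equation}
Then \eqref{eq:Umemura} and the first formula in \eqref{eq:un} hold for every $n\in\mathbb{Z}$.

\subsection{The Riemann-Hilbert problem and the representation theorem}
Let $x\in\mathbb{C}\setminus(-\infty,0]$. The jump contour $L$ consists of two piecewise smooth simple paths $L_\rr$ and $L_\bb$ in the $\lambda$-plane (red and blue in \cite{BMS}). Both run from $\infty$ to $0$, and apart from their ends they have exactly one common point $p$. This point divides each path into an initial arc, $L_\rr^\infty$ or $L_\bb^\infty$, and a final arc, $L_\rr^0$ or $L_\bb^0$. The following conditions are imposed.
\begin{itemize}
\item The path $L_\rr$ leaves $\infty$ in the direction where $\ii x\lambda<0$ and reaches $0$ in the direction where $-\ii x\lambda^{-1}<0$. Along it the argument of $\lambda$ increases by $2\Arg(x)\pm2\pi$.
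\item The path $L_\bb$ leaves $\infty$ in the direction where $-\ii x\lambda<0$ and reaches $0$ in the direction where $\ii x\lambda^{-1}<0$. Along it the argument of $\lambda$ increases by $2\Arg(x)$.
\end{itemize}
In \cite{BMS} the sign of $2\pi$ is opposite to that of $\mathrm{Im}(x)$, and $x>0$ is treated as a limiting case. Following \cite{BM}, we allow either sign for every $x$. Powers of $\lambda$ always refer to the branch of $\arg(\lambda)$ that is cut along $L_\bb$ and tends to $\tfrac12\pi-\Arg(x)$ as $\lambda\to\infty$ on $L_\rr^\infty$; this is the branch used in \cite{BMS}. The subscripts $+$ and $-$ indicate boundary values from the left and the right, and $\sigma_3=\mathrm{diag}[1,-1]$. Finally, set
\begin{equation*}
\mu:=m+\tfrac12,\qquad \gamma_\rr:=\frac{\sqrt{2\pi}}{\Gamma(1-\mu)},\qquad \gamma_\bb:=\frac{\sqrt{2\pi}}{\Gamma(\mu)},\qquad E:=\ee^{\ii x(\lambda-\lambda^{-1})},
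\end{equation*}
\begin{equation*}
v_\rr:=\gamma_\rr\lambda^{n-m-1}E,\qquad v_\bb:=\gamma_\bb(\lambda^{(m+1)/2})_+(\lambda^{(m+1)/2})_-\lambda^{-n}E^{-1}.
\end{equation*}

\begin{rhp}\label{rhp}
For $n$, $m$, $x$, and $L$ as above, find a $2\times2$ matrix $\mathbf{Y}(\lambda)$ subject to three conditions.
\begin{itemize}
\item[(1)] \textbf{Analyticity:} $\mathbf{Y}$ is analytic off $L$. It extends continuously to each arc from either side, and to $p$ from each of the four sectors that meet there.
\item[(2)] \textbf{Jump conditions:} $\mathbf{Y}_+=\mathbf{Y}_-\mathbf{V}$, where on $L_\rr^\infty$, $L_\rr^0$, $L_\bb^\infty$, and $L_\bb^0$ respectively, $\mathbf{V}=\mathbf{V}^{(n)}(\lambda;x,m)$ equals
\begin{equation}
\begin{bmatrix}1&v_\rr\\0&1\end{bmatrix},\qquad
\begin{bmatrix}1&-v_\rr\\0&1\end{bmatrix},\qquad
\begin{bmatrix}1&0\\v_\bb&1\end{bmatrix},\qquad
\begin{bmatrix}-\ee^{2\pi\ii m}&0\\v_\bb&-\ee^{-2\pi\ii m}\end{bmatrix}.
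\label{eq:jumps}
\end{equation}
\item[(3)] \textbf{Asymptotics:} $\mathbf{Y}(\lambda)$ tends to $\mathbb{I}$ as $\lambda\to\infty$, and $\mathbf{Y}(\lambda)\lambda^{-\mu\sigma_3}$ tends to a finite limit $\mathbf{Y}^0_0$ as $\lambda\to0$.
\end{itemize}
\end{rhp}

\begin{theorem}[Bothner, Miller, and Sheng {\cite[Theorem 1]{BMS}}]\label{thm}
Let $n\in\mathbb{Z}$ and $m\in\mathbb{C}$. For all but finitely many $x\in\mathbb{C}\setminus(-\infty,0]$, Riemann-Hilbert Problem~\ref{rhp} is solvable for every choice of $L$. Whenever a solution exists it is unique, the limit $Y^\infty_{1,12}:=\lim_{\lambda\to\infty}\lambda Y_{12}(\lambda)$ exists, and
\begin{equation}
u_n(x;m)=\frac{-\ii Y^\infty_{1,12}}{Y^0_{0,11}Y^0_{0,12}}.
\label{eq:main}
\end{equation}
The denominator vanishes for at most finitely many $x$, and there \eqref{eq:main} holds by meromorphic continuation.
\end{theorem}

The proof in \cite{BMS} starts from the Lax pair of Jimbo and Miwa \cite{JM}. It computes four canonical solutions and their Stokes matrices for $u\equiv1$, and then changes $n$ by Schlesinger transformations. To iterate these, it recovers the Lax pair at each step with the help of analytic Fredholm theory and excludes three degenerate cases. Finally it identifies the induced B\"acklund transformation with that of Gromak. The later treatment of general solutions by Barhoumi, Lisovyy, Miller, and Prokhorov \cite{BLMP} also rests on isomonodromy theory and Schlesinger transformations, and we know of no proof by another route.

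We use none of these steps, nor the differential equation \eqref{eq:PIII}. Besides the definition of $u_n$, the proof needs only the three textbook properties of the parabolic cylinder function listed in \eqref{eq:D-ode}--\eqref{eq:D-asymp}. In Section~\ref{sec:Toda} we write \eqref{eq:Umemura} as a Toda equation in two variables and construct further solutions of it that depend \emph{linearly} on a seed. In Section~\ref{sec:seeds} we choose the seeds. Linearity carries their connection formul\ae\ to every $n$, while the Toda equation forces the leading asymptotic coefficients to be Umemura polynomials. These two facts give the jump conditions and \eqref{eq:main} in Section~\ref{sec:solution}. Section~\ref{sec:exceptional}, which is not part of the proof, determines the exceptional values of $x$.

Several ingredients are borrowed. The Toda equation for Painlev\'e-III tau functions is due to Okamoto \cite{Okamoto}. The link between the two-dimensional Toda equation and Laplace's cascade of hyperbolic equations goes back to Darboux \cite{Darboux}; see also \cite{NV}. Lemma~\ref{lem:Toda} is an instance of the associated B\"acklund transformation, which Kametaka \cite{Kametaka} applied to the Euler-Poisson-Darboux equation. Our seeds are the Whittaker functions of second index $\tfrac14$ found in \cite{BMS}, written in other variables, and the use of parabolic cylinder functions to solve such jump conditions goes back to Its \cite{Its}. Building the second row from a neighboring first row imitates the orthogonal polynomial problem of Fokas, Its, and Kitaev \cite{FIK}. What appears to be new is that the recurrence \eqref{eq:Umemura} itself generates $\mathbf{Y}$.

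\section{The Umemura Recurrence as a Toda Equation}\label{sec:Toda}
From now on $s_n:=s_n(x;m)$ and $\widetilde{s}_n:=s_n(x;m-1)$. Let $\alpha$ and $\beta$ be independent complex variables and put $x=\tfrac12\alpha\beta$. On functions of $x$ alone, $\da\db$ acts as $\tfrac12\tfrac{\dd}{\dd x}x\tfrac{\dd}{\dd x}$. Therefore \eqref{eq:Umemura} says that $t_n=s_n$ solves the Toda equation
\begin{equation}
t_{n+1}t_{n-1}=t_n^2\left(\alpha\beta+\mu-\da\db\ln t_n\right),\qquad n\in\mathbb{Z}.
\label{eq:Toda}
\end{equation}
Here and below, $t^2\da\db\ln t$ stands for $t\,\da\db t-\da t\,\db t$.

By a \emph{seed} we mean an entire function $\chi(\alpha,\beta)=\chi(\beta,\alpha)$ that satisfies
\begin{equation}
\da\db\chi=(\alpha\beta+\mu)\chi.
\label{eq:seed}
\end{equation}
Put $a_n:=s_n/s_{n-1}$ and $\mathcal{D}_n:=\da-\da\ln a_n$. Given a seed, define for $n\ge0$
\begin{equation}
\chi_0:=\chi,\qquad \chi_{n+1}:=\mathcal{D}_n\chi_n,\qquad t_n:=s_{n-1}\chi_n,\qquad t_{-n}(\alpha,\beta):=t_n(\beta,\alpha).
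\label{eq:cascade}
\end{equation}
In particular $t_0=\chi$, $t_1=\da\chi$, and $t_{-1}=\db\chi$. For each $n\in\mathbb{Z}$, three properties are immediate from \eqref{eq:cascade}:
\begin{itemize}
\item[(a)] $t_n$ depends linearly on $\chi$;
\item[(b)] the seed $\chi(-\alpha,-\beta)$ produces $(-1)^nt_n(-\alpha,-\beta)$, because each $\mathcal{D}_k$ is odd under $(\alpha,\beta)\mapsto(-\alpha,-\beta)$;
\item[(c)] $t_n$ becomes entire after multiplication by a nonzero polynomial in $x$.
\end{itemize}

\begin{lem}\label{lem:Toda}
For every seed, the functions $t_n$ satisfy \eqref{eq:Toda}.
\end{lem}
\begin{proof}
Let $h_n:=a_{n+1}/a_n=s_{n+1}s_{n-1}/s_n^2$. Since $\mathcal{D}_n\phi=a_n\da(\phi/a_n)$, and since $h_n=\alpha\beta+\mu-\da\db\ln s_n$ by \eqref{eq:Umemura}, every function $\phi$ obeys
\begin{equation*}
\mathcal{D}_{n+1}(h_n\phi)=h_n\mathcal{D}_n\phi,\qquad \db\mathcal{D}_{n+1}\phi=\mathcal{D}_{n+1}\db\phi+(h_{n+1}-h_n)\phi.
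\end{equation*}
We claim that $\db\chi_{n+1}=h_n\chi_n$ for $n\ge0$. The case $n=0$ is \eqref{eq:seed}, and the inductive step is
\begin{equation*}
\db\chi_{n+2}=\mathcal{D}_{n+1}(h_n\chi_n)+(h_{n+1}-h_n)\chi_{n+1}=h_{n+1}\chi_{n+1}.
\end{equation*}
Hence for $n\ge1$,
\begin{equation*}
\chi_n^2\,\da\db\ln\chi_n=\chi_n\,\mathcal{D}_n\db\chi_n-\db\chi_n\,\mathcal{D}_n\chi_n=h_{n-1}\left(\chi_n^2-\chi_{n-1}\chi_{n+1}\right).
\end{equation*}
Using $\da\db\ln s_{n-1}=\alpha\beta+\mu-h_{n-1}$, we find that the right-hand side of \eqref{eq:Toda} equals $s_{n-1}^2h_{n-1}\chi_{n-1}\chi_{n+1}$, which is $t_{n-1}t_{n+1}$. For $n=0$, both sides of \eqref{eq:Toda} equal $\da\chi\,\db\chi$ by \eqref{eq:seed}. The case $n\le-1$ follows by exchanging $\alpha$ and $\beta$.
\end{proof}

\section{Parabolic Cylinder Seeds}\label{sec:seeds}
For every $\nu\in\mathbb{C}$ the parabolic cylinder function $D_\nu(z)=U(-\nu-\tfrac12,z)$ is entire, and by \cite[\S12.2, \S12.9]{DLMF},
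\begin{gather}
D_\nu''(z)=\left(\tfrac14z^2-\nu-\tfrac12\right)D_\nu(z),\label{eq:D-ode}\\
D_\nu(z)=\ee^{\pm\ii\pi\nu}D_\nu(-z)+\frac{\sqrt{2\pi}}{\Gamma(-\nu)}\ee^{\pm\ii\pi(\nu+1)/2}D_{-\nu-1}(\mp\ii z),\label{eq:D-conn}\\
D_\nu(z)=z^\nu\ee^{-z^2/4}\left(1+O(z^{-2})\right),\qquad z\to\infty,\quad|\arg(z)|<\tfrac34\pi,\label{eq:D-asymp}
\end{gather}
the last estimate being uniform on closed subsectors. With $z:=\alpha+\beta$ and $w:=\alpha-\beta$, define
\begin{equation}
f:=\ee^{-w^2/4}D_{-\mu}(z),\qquad g^\pm:=\ee^{\pm\ii\pi(\mu-1)/2}\,\ee^{-w^2/4}D_{\mu-1}(\mp\ii z).
\label{eq:fg}
\end{equation}
By \eqref{eq:D-ode}, $\partial_z^2$ multiplies each of these functions by $\tfrac14z^2+\mu-\tfrac12$, while $\partial_w^2$ multiplies it by $\tfrac14w^2-\tfrac12$. Since $\da\db=\partial_z^2-\partial_w^2$ and $z^2-w^2=4\alpha\beta$, all three are seeds. Let $f_n$ and $g_n^\pm$ be the corresponding functions $t_n$.

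\subsection{Connection formul\ae}
For every $n\in\mathbb{Z}$ we have
\begin{align}
g_n^--g_n^+&=\ii\gamma_\rr f_n,\label{eq:C1}\\
(-1)^nf_n(-\alpha,-\beta)&=\ee^{\pm\ii\pi\mu}f_n(\alpha,\beta)+\gamma_\bb g_n^\pm(\alpha,\beta),\label{eq:C2}\\
(-1)^ng_n^\mp(-\alpha,-\beta)&=-\ee^{\mp\ii\pi\mu}g_n^\pm(\alpha,\beta).\label{eq:C3}
\end{align}
By (a) and (b) it is enough to check these for $n=0$. Then \eqref{eq:C1} is \eqref{eq:D-conn} with the lower signs, $\nu=\mu-1$, and argument $-\ii z$. Formula \eqref{eq:C2} is \eqref{eq:D-conn} with the signs reversed, $\nu=-\mu$, and argument $-z$. Formula \eqref{eq:C3} is immediate from \eqref{eq:fg}.

\subsection{Asymptotic behavior}
\begin{lem}\label{lem:asymp}
Let $n\in\mathbb{Z}$. As $\beta\to\infty$ with $x=\tfrac12\alpha\beta$ fixed,
\begin{align}
f_n&=(-1)^n\beta^{-n-\mu}\ee^{-(\alpha^2+\beta^2)/2}\left(s_n+O(\beta^{-2})\right),&&|\arg(\beta)|<\tfrac34\pi,\label{eq:f-beta}\\
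g_n^\pm&=\beta^{n+\mu-1}\ee^{\alpha\beta}\left(\widetilde{s}_{n-1}+O(\beta^{-2})\right),&&|\arg(\beta)\mp\tfrac12\pi|<\tfrac34\pi.\label{eq:g-beta}
\end{align}
As $\alpha\to\infty$ with $x$ fixed,
\begin{align}
f_n&=(-1)^n\alpha^{n-\mu}\ee^{-(\alpha^2+\beta^2)/2}\left(s_{n-1}+O(\alpha^{-2})\right),&&|\arg(\alpha)|<\tfrac34\pi,\label{eq:f-alpha}\\
g_n^\pm&=\alpha^{\mu-n-1}\ee^{\alpha\beta}\left(\widetilde{s}_n+O(\alpha^{-2})\right),&&|\arg(\alpha)\mp\tfrac12\pi|<\tfrac34\pi.\label{eq:g-alpha}
\end{align}
The estimates are uniform on closed subsectors, for $x$ in any compact set that avoids a certain finite set depending on $n$ and $m$.
\end{lem}
\begin{proof}
The second pair of formul\ae\ follows from the first by \eqref{eq:s-reflect} and $t_n(\alpha,\beta)=t_{-n}(\beta,\alpha)$, so we let $\beta\to\infty$. We exclude $x=0$. In the coordinates $(x,\beta)$, the operators $\alpha\da$ and $\beta\db$ become $x\partial_x$ and $x\partial_x+\beta\db$. By Cauchy's estimates they preserve analytic error terms $O(\beta^{-2})$ that are uniform in the stated sense. So does $\da\db=(2x)^{-1}(\alpha\da)(\beta\db)$.

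For $n=0$, both \eqref{eq:f-beta} and \eqref{eq:g-beta} follow from \eqref{eq:D-asymp}, because $z=\beta(1+2x\beta^{-2})$. Differentiating them gives
\begin{equation*}
f_{-1}=\db f=-\beta f\left(1+O(\beta^{-2})\right),\qquad g_1^\pm=\da g^\pm=\beta g^\pm\left(1+O(\beta^{-2})\right).
\end{equation*}
Thus each formula holds for two consecutive values of $n$.

Now suppose that the formula in question holds for the index $n$. Away from the zeros of $s_n$ or $\widetilde{s}_{n-1}$ respectively, we obtain
\begin{equation*}
\da\db\ln f_n=\da\db\ln s_n+O(\beta^{-2}),\qquad \da\db\ln g_n^\pm=1+\da\db\ln\widetilde{s}_{n-1}+O(\beta^{-2}).
\end{equation*}
The term $1$ comes from $\ee^{\alpha\beta}$, and in \eqref{eq:Toda} it changes $\mu$ into $\mu-1$. Lemma~\ref{lem:Toda} and the recurrence \eqref{eq:Umemura}, for $m$ and $m-1$ respectively, therefore give
\begin{align*}
f_{n+1}f_{n-1}&=\beta^{-2n-2\mu}\ee^{-(\alpha^2+\beta^2)}\left(s_{n+1}s_{n-1}+O(\beta^{-2})\right),\\
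g^\pm_{n+1}g^\pm_{n-1}&=\beta^{2n+2\mu-2}\ee^{2\alpha\beta}\left(\widetilde{s}_n\widetilde{s}_{n-2}+O(\beta^{-2})\right).
\end{align*}
If the formula also holds for one of the indices $n-1$ and $n+1$, then division yields it for the other, away from finitely many more values of $x$. Induction in both directions finishes the proof.
\end{proof}

\section{Solution of Riemann-Hilbert Problem~\ref{rhp}}\label{sec:solution}
\subsection{The contour and the variables $\alpha$ and $\beta$}
Put $\rho:=(2x)^{1/2}\ee^{-\ii\pi/4}$ and
\begin{equation*}
\alpha:=\rho\lambda^{1/2},\qquad\beta:=\ii\rho\lambda^{-1/2},\qquad\text{so that}\qquad\alpha\beta=2x,\qquad\ee^{-(\alpha^2+\beta^2)/2}=E.
\end{equation*}
Powers of these quantities are taken with $\arg(\rho)=\tfrac12\Arg(x)-\tfrac14\pi$ and
\begin{equation*}
\arg(\alpha)=\arg(\rho)+\tfrac12\arg(\lambda),\qquad\arg(\beta)=\tfrac12\pi+\arg(\rho)-\tfrac12\arg(\lambda).
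\end{equation*}
On $L_\bb$ we have $(\arg\lambda)_+=(\arg\lambda)_-+2\pi$, and hence $(\alpha_+,\beta_+)=(-\alpha_-,-\beta_-)$.

Near $\infty$, the quantity $\arg(\lambda)+\Arg(x)$ ranges asymptotically over $[-\tfrac12\pi,\tfrac32\pi]$, with $L_\rr^\infty$ at the midpoint. By the prescribed increment along $L_\bb$, the same is true of $\arg(\lambda)-\Arg(x)$ near $0$, with $L_\rr^0$ at the midpoint. So our branch of $\arg(\lambda)$ differs by $2\Arg(x)$ between the ends of $L_\rr$. The continuous increment along $L_\rr$ is $2\Arg(x)\pm2\pi$, which means that $L_\rr$ crosses the cut $L_\bb$ at $p$. Thus $L$ is a figure eight on the Riemann sphere. Its complement splits as $\Omega^+\cup\Omega^-$, where
\begin{equation}
\text{$\Omega^+$ lies to the right of $L_\rr^\infty$ and $L_\bb^0$ and to the left of $L_\rr^0$ and $L_\bb^\infty$,}
\label{eq:sides}
\end{equation}
and $\Omega^-$ lies on the other side of each arc. Near either end of $L_\rr$, the larger values of $\arg(\lambda)$ are on the right. Consequently, for $\lambda\in\Omega^\pm$,
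\begin{equation}
-o(1)\le\pm\arg(\alpha)\le\tfrac12\pi+o(1)\quad(\lambda\to\infty),\qquad
-o(1)\le\pm\arg(\beta)\le\tfrac12\pi+o(1)\quad(\lambda\to0).
\label{eq:sectors}
\end{equation}
These ranges lie strictly inside the sectors of Lemma~\ref{lem:asymp} for $f_n$ and $g_n^\pm$.

\subsection{The first row}
Let $c:=(-1)^n\rho^{\mu-n}/s_{n-1}$, and define a row vector $\mathbf{R}^{(n)}(\lambda;x,m)=\mathbf{R}=[R_1,R_2]$ by
\begin{equation}
R_1:=c\,\lambda^{(\mu-n)/2}E^{-1}f_n(\alpha,\beta),\qquad R_2:=-\ii c\,\lambda^{(n-\mu-1)/2}g_n^\pm(\alpha,\beta),\qquad\lambda\in\Omega^\pm.
\label{eq:R}
\end{equation}

\begin{lem}\label{lem:row}
For $x$ outside a finite set that does not depend on $L$, the row $\mathbf{R}$ satisfies conditions (1) and (2) of Riemann-Hilbert Problem~\ref{rhp}. Moreover,
\begin{equation}
\mathbf{R}=\left[1+O(\lambda^{-1}),\;Q\lambda^{-1}+O(\lambda^{-2})\right]\quad(\lambda\to\infty),\qquad
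\mathbf{R}\lambda^{-\mu\sigma_3}=[A,B]+O(\lambda)\quad(\lambda\to0),
\label{eq:R-asymp}
\end{equation}
where $Q=Q^{(n)}(x;m)$, $A$, and $B$ are given by
\begin{equation}
\begin{gathered}
Q=-\ii(-1)^n\rho^{2m-2n}\ee^{2x}\frac{\widetilde{s}_n}{s_{n-1}},\\
A=\ee^{-\ii\pi(n+\mu)/2}\rho^{-2n}\frac{s_n}{s_{n-1}},\qquad
B=-(-1)^n\ee^{\ii\pi(n+\mu)/2}\rho^{2m}\ee^{2x}\frac{\widetilde{s}_{n-1}}{s_{n-1}}.
\end{gathered}
\label{eq:QAB}
\end{equation}
\end{lem}
\begin{proof}
Condition (1) follows from (c). On $L_\rr$ the entry $R_1$ has no jump. On $L_\rr^\infty$, \eqref{eq:sides} and \eqref{eq:C1} give
\begin{equation*}
R_{2+}-R_{2-}=-\ii c\,\lambda^{(n-\mu-1)/2}(g_n^--g_n^+)=\gamma_\rr\lambda^{n-m-1}ER_1=v_\rr R_1.
\end{equation*}
On $L_\rr^0$ the two sides are exchanged, so the sign is reversed.

Next let the upper signs refer to $L_\bb^0$ and the lower signs to $L_\bb^\infty$. Then $\Omega^\pm$ is on the right and $\Omega^\mp$ is on the left. In passing from right to left, $(\alpha,\beta)$ changes sign, and the two powers of $\lambda$ in \eqref{eq:R} acquire the factors $(-1)^n\ee^{\ii\pi\mu}$ and $-(-1)^n\ee^{-\ii\pi\mu}$. Hence \eqref{eq:C2} and \eqref{eq:C3} give
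\begin{equation*}
R_{1+}=\ee^{\ii\pi\mu}\ee^{\pm\ii\pi\mu}R_{1-}+\ii\ee^{\ii\pi\mu}\gamma_\bb(\lambda^{m+1})_-\lambda^{-n}E^{-1}R_{2-},\qquad
R_{2+}=\ee^{-\ii\pi\mu}\ee^{\mp\ii\pi\mu}R_{2-}.
\end{equation*}
This agrees with \eqref{eq:jumps}, because $\ee^{2\pi\ii\mu}=-\ee^{2\pi\ii m}$ and $\ii\ee^{\ii\pi\mu}(\lambda^{m+1})_-=(\lambda^{(m+1)/2})_+(\lambda^{(m+1)/2})_-$.

Finally, by \eqref{eq:sectors} we may substitute \eqref{eq:f-alpha}--\eqref{eq:g-alpha} into \eqref{eq:R} as $\lambda\to\infty$, and \eqref{eq:f-beta}--\eqref{eq:g-beta} as $\lambda\to0$. With $\alpha^q=\rho^q\lambda^{q/2}$ and $\beta^q=\ee^{\ii\pi q/2}\rho^q\lambda^{-q/2}$, the result is \eqref{eq:R-asymp}--\eqref{eq:QAB}.
\end{proof}

The elementary factors in \eqref{eq:QAB} cancel in the quotient
\begin{equation}
\frac{-\ii Q}{AB}=\frac{\widetilde{s}_n\,s_{n-1}}{s_n\,\widetilde{s}_{n-1}}=u_n(x;m).
\label{eq:quotient}
\end{equation}

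\subsection{The second row}
Let $\mathbf{G}:=\mathrm{diag}[-\mu\lambda^{-1},\lambda]$. We use the identities $1/\Gamma(-\mu)=-\mu/\Gamma(1-\mu)$ and $\mu/\Gamma(\mu+1)=1/\Gamma(\mu)$, valid for all $\mu$, together with $(\lambda^{1/2})_+(\lambda^{1/2})_-=-\lambda$ on $L_\bb$. They show that on all four arcs
\begin{equation*}
\mathbf{V}^{(n-1)}(\lambda;x,m+1)\,\mathbf{G}=\mathbf{G}\,\mathbf{V}^{(n)}(\lambda;x,m).
\end{equation*}
So $\mathbf{R}^{(n-1)}(\lambda;x,m+1)\mathbf{G}$ satisfies the jump conditions for the parameters $(n,m)$. By \eqref{eq:R-asymp}, this row tends to $[0,Q^{(n-1)}(x;m+1)]$ as $\lambda\to\infty$, and its product with $\lambda^{-\mu\sigma_3}$ has a limit as $\lambda\to0$. By \eqref{eq:QAB}, $Q^{(n-1)}(x;m+1)$ has only finitely many zeros. Therefore, for $x$ outside a finite set, the matrix
\begin{equation}
\mathbf{Y}(\lambda;x):=\begin{bmatrix}\mathbf{R}^{(n)}(\lambda;x,m)\\[3pt]
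\mathbf{R}^{(n-1)}(\lambda;x,m+1)\,\mathbf{G}\big/Q^{(n-1)}(x;m+1)\end{bmatrix}
\label{eq:Y}
\end{equation}
solves Riemann-Hilbert Problem~\ref{rhp}. Its coefficients are $Y^\infty_{1,12}=Q$, $Y^0_{0,11}=A$, and $Y^0_{0,12}=B$, so \eqref{eq:quotient} is exactly \eqref{eq:main}.

\subsection{Uniqueness and the remaining values of $x$}\label{sec:unique}
It remains to show that every solution comes from \eqref{eq:Y}, even at the finitely many points excluded so far. Fix any $x_0\in\mathbb{C}\setminus(-\infty,0]$ and a contour $L$ for $x_0$. Use this contour, with its branch of $\arg(\lambda)$, to define \eqref{eq:Y} for all $x\neq x_0$ in a small closed disk $\Delta$ centered at $x_0$. The jump conditions still hold. Since the ranges \eqref{eq:sectors} lie strictly inside the sectors of Lemma~\ref{lem:asymp}, the asymptotic formul\ae\ also hold, uniformly for $x\in\partial\Delta$.

By (c), there is a least integer $k\ge0$ such that $(x-x_0)^k\mathbf{Y}(\lambda;x)$ is analytic at $x_0$ for all $\lambda$. Its value there,
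\begin{equation*}
\mathbf{Z}(\lambda):=\frac{1}{2\pi\ii}\oint_{\partial\Delta}(x-x_0)^{k-1}\mathbf{Y}(\lambda;x)\,\dd x,
\end{equation*}
satisfies conditions (1) and (2) for $x=x_0$. By uniform convergence on $\partial\Delta$, it tends to $\delta_{k0}\mathbb{I}$ as $\lambda\to\infty$, and $\mathbf{Z}\lambda^{-\mu\sigma_3}$ has a limit as $\lambda\to0$. In particular, $\mathbf{Z}$ is a solution if $k=0$.

Conversely, let $\mathbf{X}$ be any solution for $x=x_0$. Its determinant has no jumps, is bounded near $0$ and $p$, and tends to $1$ at $\infty$, so $\det\mathbf{X}\equiv1$ by Liouville's theorem. The same reasoning applied to $\mathbf{Z}\mathbf{X}^{-1}=(\mathbf{Z}\lambda^{-\mu\sigma_3})(\mathbf{X}\lambda^{-\mu\sigma_3})^{-1}$ gives $\mathbf{Z}=\delta_{k0}\mathbf{X}$. If $k\ge1$, then $\mathbf{Z}\equiv\mathbf{0}$ contradicts the minimality of $k$. Hence $k=0$ and $\mathbf{X}=\mathbf{Y}(\cdot\,;x_0)$.

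In that case $\lambda Y_{12}$, $\lambda^{-\mu}Y_{11}$, and $\lambda^\mu Y_{12}$ are analytic in $x\in\Delta$. In the relevant limits they converge uniformly on $\partial\Delta$, and hence on $\Delta$. Thus $Q$, $A$, and $B$ are analytic at $x_0$, and their values there are the coefficients $Y^\infty_{1,12}$, $Y^0_{0,11}$, and $Y^0_{0,12}$ of $\mathbf{X}$. Now \eqref{eq:main} follows from \eqref{eq:quotient}, and by \eqref{eq:QAB} the product $AB$ has only finitely many zeros. Theorem~\ref{thm} is proved.\qed

\section{The Exceptional Values of $x$}\label{sec:exceptional}
The explicit formula \eqref{eq:Y} also locates the finite set in Theorem~\ref{thm}. For this we quote one further fact: every nonzero root of an Umemura polynomial is simple \cite[Section 4]{CLL}. At such a root of $s_n$, \eqref{eq:Umemura} reads $2s_{n+1}s_{n-1}=x(s_n')^2\neq0$. So consecutive Umemura polynomials have no common nonzero root.

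\begin{prop}
Riemann-Hilbert Problem~\ref{rhp} is solvable at $x_0\in\mathbb{C}\setminus(-\infty,0]$ if and only if $s_{n-1}(x_0;m)\neq0$.
\end{prop}
\begin{proof}
If $s_{n-1}(x_0;m)=0$, then $A$ has a pole at $x_0$, and by Section~\ref{sec:unique} there is no solution.

For the converse, let $t_j$ be one of the sequences $f_j$, $g_j^+$, $g_j^-$, for any value of $m$. We claim that no $t_j$ has a pole along the curve $\alpha\beta=2x_0$. This is clear for $j=0,1$. Suppose that it holds for $j-1$ and $j$. By the maximum principle in $x$, the estimates of Lemma~\ref{lem:asymp} for $t_{j-1}$ are valid at $x_0$. Their leading coefficients as $\alpha\to\infty$ and as $\beta\to\infty$ are consecutive Umemura polynomials, so $t_{j-1}$ does not vanish identically on the curve. By \eqref{eq:Toda}, $t_{j+1}$ is then analytic at some point of the curve, and by (c) at every point of it. Negative $j$ follow by symmetry, and the claim is proved.

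It now follows from \eqref{eq:R}, \eqref{eq:QAB}, and \eqref{eq:Y} that $s_{n-1}(x;m)\mathbf{Y}(\lambda;x)$ is analytic at $x_0$; in the second row the factor $s_{n-2}(x;m+1)$ cancels. If $s_{n-1}(x_0;m)\neq0$, we thus have $k=0$ in Section~\ref{sec:unique}, and a solution exists.
\end{proof}

\end{document}
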